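\documentclass[12pt]{amsart}

\usepackage{amsthm,amssymb,amsfonts}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{question}{Question}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem*{defn}{Definition}

\begin{document}

\title[Counting Almost Symmetric and Nearly Gorenstein Semigroups]{The Number of Almost Symmetric and Nearly Gorenstein Numerical Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the number of almost symmetric numerical semigroups with Frobenius number $F$ is asymptotic to $c\,3^{F/6}$, where $c>0$ depends only on $F$ modulo $6$. The number of genus $g$ is asymptotic to a constant times $\rho^g$, where $\rho^4=2\rho+1$. In both orderings, the proportion of nearly Gorenstein numerical semigroups that are almost symmetric tends to $1$. We also count numerical semigroups of any fixed positive residue and determine the distribution of the type of an almost symmetric numerical semigroup.
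\end{abstract}

\maketitle

\section{Introduction}

A \emph{numerical semigroup} is a set $S$ of nonnegative integers that contains $0$, is closed under addition, and omits only finitely many positive integers. The omitted integers are its \emph{gaps}, and we assume throughout that there is at least one. The number of gaps is the \emph{genus} $g(S)$ and the largest gap is the \emph{Frobenius number} $F(S)$. Write $M=S\setminus\{0\}$. The \emph{type} $t(S)$ is the number of gaps $x$ with $x+M\subseteq S$. The book \cite{RG} contains the basic theory.

The \emph{canonical ideal} of $S$ is
\[
K=\{x\in\Z\mid F(S)-x\notin S\}.
\]
It consists of nonnegative integers and satisfies $S\subseteq K$, $K+S\subseteq K$, and $F(S)\notin K$. Let $S-K=\{z\in\Z\mid z+K\subseteq S\}$. The \emph{trace} and the \emph{residue} of $S$ are
\[
\tr(S)=K+(S-K),\qquad \res(S)=|S\setminus\tr(S)|.
\]
The semigroup $S$ is called
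\begin{itemize}
\item \emph{symmetric} if $K=S$, or equivalently $\res(S)=0$,
\item \emph{almost symmetric} if $M+K\subseteq S$, or equivalently $t(S)=2g(S)-F(S)$,
\item \emph{nearly Gorenstein} if $M\subseteq\tr(S)$, or equivalently $\res(S)\le 1$.
\end{itemize}
These conditions say that the monomial curve of $S$ is Gorenstein, almost Gorenstein, and nearly Gorenstein, respectively. The second notion is due to Barucci and Fr\"oberg \cite{BF}. The third, along with the residue, is due to Herzog, Hibi, and Stamate \cite{HHS1,HHS2}. Each condition implies the next one, and neither implication can be reversed. Moscariello and Strazzanti compare the last two classes in detail in \cite{MS}.

The asymptotic size of the smallest of these classes is known, as is that of the class of all numerical semigroups. Let $\varphi=\frac{1+\sqrt5}{2}$.

\begin{thm}\cite{Backelin,Zhai}\label{thm:known}
The number of numerical semigroups with Frobenius number $F$ has order of magnitude $2^{F/2}$. For odd $F$, the number of symmetric ones has order of magnitude $2^{F/6}$. The number of numerical semigroups of genus $g$ is asymptotic to a positive constant times $\varphi^g$.
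\end{thm}

The first two statements are Backelin's and the third is Zhai's. This paper is about the classes in between.

\begin{question}
How many numerical semigroups with Frobenius number $F$, or with genus $g$, are almost symmetric? How many are nearly Gorenstein, or have a given residue?
\end{question}

Branco, Ojeda, and Rosales give algorithms that list the almost symmetric semigroups with given Frobenius number and type \cite{BOR}, and recent tables appear in the work of Delgado, S\"uer, and Ye\c{s}il \cite{DSY}. There are also results for very small and very large type, which we recall in Section~\ref{sec:intro_type}. As far as we know, not even the exponential growth rate was known for any of the classes in this question.

\subsection{Counting by Frobenius Number and by Genus}

Let $A(F)$ be the number of almost symmetric numerical semigroups with Frobenius number $F$, and let $\widetilde A(g)$ be the number with genus $g$. Let $\rho\approx 1.3953$ be the positive root of $x^4=2x+1$.

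\begin{thm}\label{thm:AS}
There are positive constants $c_0,\dots,c_5,\widetilde c$ and $\theta<1$ such that
\begin{enumerate}
\item $A(F)=c_i\,3^{F/6}\big(1+O(\theta^F)\big)$ for $F\equiv i\pmod 6$, and
\item $\widetilde A(g)=\widetilde c\,\rho^g\big(1+O(\theta^g)\big)$.
\end{enumerate}
\end{thm}

The constants are given by convergent series in Section~\ref{sec:counting}. The same formulas, with the same leading constants, count nearly Gorenstein semigroups.

\begin{thm}\label{thm:NG}
There is a $\theta<1$ with the following property. The proportion of nearly Gorenstein numerical semigroups that are not almost symmetric is $O(\theta^F)$ among those with Frobenius number $F$, and is $O(\theta^g)$ among those with genus $g$.
\end{thm}

The convergence is slow. We show at the end of Section~\ref{sec:deep} that there are at least $2^{F/4-O(1)}$ exceptions, and $2^{1/4}\approx1.189$ is close to $3^{1/6}\approx 1.201$. Similarly, Theorem~\ref{thm:AS} implies that $A(F+6)/A(F)\to 3$, while the tables in \cite{DSY} give $A(61)/A(55)\approx 3.33$. We do not determine the best value of $\theta$.

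By Theorem~\ref{thm:known}, the growth rate jumps between residue $0$ and residue $1$. It does not change again for any fixed larger residue.

\begin{thm}\label{thm:res}
Fix $r\ge 2$ and $i\in\{0,\dots,5\}$. The limits
\[
\lim_{\substack{F\to\infty\\ F\equiv i \ (\mathrm{mod}\ 6)}}\frac{\#\{S\mid F(S)=F,\ \res(S)=r\}}{3^{F/6}}
\quad\text{and}\quad
\lim_{g\to\infty}\frac{\#\{S\mid g(S)=g,\ \res(S)=r\}}{\rho^g}
\]
exist and are positive and finite.
\end{thm}

The proofs are organized around the smallest positive element of $K$, which we denote by $\mu(S)$. When $F(S)<4\mu(S)$, the nearly Gorenstein and almost symmetric conditions coincide, and the semigroups in question satisfy an exact recursion. Most of our work goes into showing that the other semigroups of small residue are rare. In order to treat both orderings together we use the statistic
\[
j(S)=\#\{x\in K\setminus S\mid x<F(S)/2\}.
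\]
Let $\RR_1$ be the set of nearly Gorenstein numerical semigroups. For $r\ge2$, let $\RR_r$ be the set of numerical semigroups of residue $r$.

\begin{proposition}\label{prop:deep}
Fix $r\ge1$ and $y\in\{1,1/\rho\}$. There is a $\theta<1$ such that
\[
\sum_{\substack{S\in\RR_r,\ F(S)=F\\ F\ge 4\mu(S)-2}}y^{j(S)}=O\big(\theta^F(2+y)^{F/6}\big).
\]
\end{proposition}

\subsection{The Type of an Almost Symmetric Numerical Semigroup}\label{sec:intro_type}

The recursion behind Theorem~\ref{thm:AS} also describes the typical member of the class.

\begin{thm}\label{thm:type}
\leavevmode
\begin{enumerate}
\item Let $S$ be a uniformly random almost symmetric numerical semigroup with Frobenius number $F$. As $F\to\infty$,
\[
\frac{t(S)-F/9}{\sqrt{4F/27}}
\]
converges in distribution to a standard normal random variable.
\item Let $S$ be a uniformly random almost symmetric numerical semigroup of genus $g$. As $g\to\infty$, the ratio $t(S)/g$ converges in probability to $\frac{1}{3\rho+2}\approx 0.1617$.
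\end{enumerate}
\end{thm}
\noindent By Theorem~\ref{thm:NG}, both statements also hold for nearly Gorenstein semigroups.

Let $A(F,t)$ be the number of almost symmetric numerical semigroups with Frobenius number $F$ and type $t$. It vanishes unless $t\equiv F\pmod 2$. For $F>3t+3$, Singhal constructs about $2^{F/6-t/2}$ such semigroups \cite{Singhal}. Garc\'ia-S\'anchez and Ojeda treat the opposite range.

\begin{thm}\cite{GO}\label{thm:GO}
If $F\ge 4n$, then $A(F,F-2n)$ is the number of numerical semigroups of genus $n$.
\end{thm}

We determine the growth rate of $A(F,t)$ for every ratio $t/F$. For $y>0$ let
\[
\Lambda(y)=\max\big\{(2+y)^{1/6},\ (1+y)^{1/4},\ y^{1/2}\big\}.
\]

\begin{thm}\label{thm:rate}
Fix $\tau\in(0,1)$. If $F\to\infty$, $t/F\to\tau$, and $t\equiv F\pmod 2$, then
\[
A(F,t)^{1/F}\longrightarrow\min_{y>0}\ \Lambda(y)\,y^{-\tau/2}.
\]
\end{thm}

This limit tends to Backelin's constant $2^{1/6}$ as $\tau\to0$, and equals $3^{1/6}$ at $\tau=1/9$. For $\tau\ge\frac1{2\varphi}\approx0.309$ the minimum is attained at $y=\varphi$ and equals $\varphi^{(1-\tau)/2}$. Theorems~\ref{thm:known} and \ref{thm:GO} give this value for $\tau>1/2$.

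\subsection{Outline of the Paper}
Section~\ref{sec:words} encodes numerical semigroups by words in three letters and describes those with $F(S)<4\mu(S)$. Section~\ref{sec:counting} derives Theorems~\ref{thm:AS}, \ref{thm:NG}, \ref{thm:res}, and \ref{thm:type} from Proposition~\ref{prop:deep}. Section~\ref{sec:containers} gives a container lemma for canonical ideals. We apply it to Theorem~\ref{thm:rate} in Section~\ref{sec:rate} and to Proposition~\ref{prop:deep} in Section~\ref{sec:deep}. When an interval is used as a set of integers, we mean the integers that it contains. Logarithms are natural.

\section{Numerical semigroups with $F(S)<4\mu(S)$}\label{sec:words}

For a numerical semigroup $S$, define
\[
Z=M\cap(S-K),\qquad R=M\setminus(Z+K).
\]
The set $Z$ contains every integer larger than $F(S)$, and $S$ is almost symmetric exactly when $Z=M$. If $S$ is symmetric, then $R=\emptyset$. Otherwise $Z=S-K$ and $\res(S)=|R|+1$. Thus for every $r\ge1$ we have $S\in\RR_r$ if and only if $|R|=r-1$.

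Fix $F\ge1$ and let $h=\lceil F/2\rceil-1$ be the largest integer less than $F/2$. A \emph{level function} is a map $\ell\colon[1,F-1]\to\{0,1,2\}$ with $\ell(x)+\ell(F-x)=2$ for all $x$. Its values on $[1,h]$ are arbitrary and determine the rest. An \emph{active triple} for $\ell$ is a triple $(a,b,c)$ of positive integers, not necessarily distinct, that have sum $F$ and all have positive level.

\begin{lemma}\label{lem:levels}
The map
\[
\ell\longmapsto S=\{0\}\cup\ell^{-1}(2)\cup(F,\infty)
\]
is a bijection from the level functions for which no active triple has two entries of level $2$ to the numerical semigroups with Frobenius number $F$. Moreover:
\begin{enumerate}
\item For $x\in[1,F-1]$, we have $x\in K$ if and only if $\ell(x)\ge1$.
\item $M\setminus Z$ is the set of integers of level $2$ that occur in an active triple.
\item $j(S)=\#\{x\in[1,h]\mid \ell(x)=1\}$ and $g(S)=F-h+j(S)$.
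\end{enumerate}
\end{lemma}
\begin{proof}
A numerical semigroup with Frobenius number $F$ never contains both $x$ and $F-x$, so it comes from exactly one level function. For the set $S$ attached to any level function and for $x\in[1,F-1]$, we have $F-x\notin S$ if and only if $\ell(x)\ge1$. This gives (1). If $a$ and $b$ have level $2$, then $a+b\ne F$. Hence $a+b\notin S$ if and only if $(a,b,F-a-b)$ is an active triple. This shows which level functions give semigroups.

An element $a\in M$ lies outside $Z$ if and only if $a+b+c=F$ for some $b,c\in K$. Neither $b$ nor $c$ can be $0$, since $F-a\notin K$. This proves (2).

The gaps consist of $F$, of $F/2$ if $F$ is even, and of one or two members of each pair $\{x,F-x\}$ with $x\in[1,h]$. A pair contributes two gaps exactly when $\ell(x)=1$. This proves (3).
\end{proof}

In particular, almost symmetric semigroups correspond to the level functions for which no active triple has an entry of level $2$. For these semigroups,
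\begin{equation}\label{eq:type}
t(S)=2j(S)+F-2h,\qquad\text{where } F-2h\in\{1,2\}.
\end{equation}

\begin{lemma}\label{lem:NGAS}
If $F(S)<4\mu(S)$, then $R=M\setminus Z$. Such a semigroup is therefore nearly Gorenstein if and only if it is almost symmetric.
\end{lemma}
\begin{proof}
Write $F=F(S)$ and $\mu=\mu(S)$. Since $0\in K$, we have $R\subseteq M\setminus Z$. If $a\in M\setminus Z$, then $a$ occurs in an active triple, so $a\le F-2\mu<2\mu$. Suppose $a=z+x$ with $z\in Z$ and $x\in K$. Then $x\neq0$, so $z$ and $x$ are both at least $\mu$, which is impossible. Hence $a\in R$.
\end{proof}

\begin{defn}
Let $S$ be a numerical semigroup with $F=F(S)$ and $\mu=\mu(S)$. We call $S$ \emph{shallow} if $2\mu<F<4\mu$, and in this case its \emph{word} is $(\ell(\mu),\ell(\mu+1),\dots,\ell(h))$. We call $S$ \emph{exceptional} if $F\le2\mu+2$ or $F\ge4\mu-2$. A \emph{seed} is a semigroup that is both shallow and exceptional.
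\end{defn}

A semigroup that is not shallow is exceptional. The next lemma splits a shallow semigroup into an initial pattern, which carries all additive constraints, and an unconstrained remainder. Decompositions of this kind, based on the smallest positive element of $S$ rather than of $K$, go back to Backelin \cite{Backelin} and Zhao \cite{Zhao}.

\begin{lemma}\label{lem:append}
Let $S\in\RR_r$ be shallow and let $e\in\{0,1,2\}$. There is a unique shallow semigroup $S'$ with $F(S')=F(S)+6$ and $\mu(S')=\mu(S)+2$ whose word is the word of $S$ followed by $e$. It lies in $\RR_r$, and its genus is $g(S)+4$ if $e=1$ and $g(S)+3$ otherwise.

Every shallow member of $\RR_r$ is obtained from a unique seed in $\RR_r$ by appending a unique, possibly empty, sequence of letters in this way.
\end{lemma}
\begin{proof}
Fix integers $F,\mu$ with $2\mu<F<4\mu$ and put $k=F-3\mu$. Consider a level function whose first nonzero value is at $\mu$, and put $w_i=\ell(\mu+i)$. The active triples are the triples $(\mu+i_1,\mu+i_2,\mu+i_3)$ with $i_1,i_2,i_3\ge0$, with $i_1+i_2+i_3=k$, and with $w_{i_1},w_{i_2},w_{i_3}$ nonzero. Since $\mu+k=F-2\mu\le h$, the letters $w_0,\dots,w_k$ belong to the word. By Lemmas~\ref{lem:levels} and \ref{lem:NGAS}, the integer $k$ and these letters decide whether we have a semigroup, and if so they determine $|R|$.

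Replacing $(F,\mu)$ by $(F+6,\mu+2)$ preserves $k$ and the inequalities $2\mu<F<4\mu$, and makes the word one letter longer. Together with Lemma~\ref{lem:levels}(3), this proves the first part. It also shows that the last letter can be removed whenever $2(\mu-2)<F-6<4(\mu-2)$. These inequalities hold exactly when the semigroup is not exceptional, which proves the second part.
\end{proof}

\begin{lemma}\label{lem:exist}
For every $r\ge1$ and every residue class modulo $6$, some seed in $\RR_r$ has its Frobenius number in that class.
\end{lemma}
\begin{proof}
Take a large $F$ in the given class, let $\mu=\lfloor 3F/10\rfloor$, and let $I=[F-2\mu-r+2,F-2\mu]$. Set $\ell=0$ on $[1,\mu-1]$, $\ell=2$ on $I$, and $\ell=1$ on the rest of $[1,h]$. The entries of an active triple lie in $[\mu,F-2\mu]$. If two of them were in $I$, the sum would be at least $11F/10-O(r)>F$. Each $a\in I$ occurs in the active triple $(a,\mu,F-a-\mu)$. We obtain a shallow semigroup with $|R|=|I|=r-1$, and we take its seed.
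\end{proof}

\section{Asymptotic formulas and the typical type}\label{sec:counting}

In this section we assume Proposition~\ref{prop:deep}. We use it in the following form.

\begin{corollary}\label{cor:exceptional}
Fix $r\ge1$. For some $\theta<1$, the set $\RR_r$ has $O(\theta^F3^{F/6})$ exceptional members with Frobenius number $F$, and $O(\theta^g\rho^g)$ exceptional members with genus $g$.
\end{corollary}
\begin{proof}
If $F\le2\mu(S)+2$, then $\ell$ vanishes on $[1,h-1]$. There are at most three such semigroups for each $F$. After increasing $\theta$, the bound of Proposition~\ref{prop:deep} therefore holds for the sum over all exceptional members of $\RR_r$ with Frobenius number $F$. Taking $y=1$ gives the first statement.

Now take $y=1/\rho$, so that $2+y=\rho^3$. Since $g(S)\ge F/2+j(S)$, the sum of $\rho^{-g(S)}$ over these semigroups is $O(\theta^F)$. A semigroup of genus $g$ has $F\ge g$, so summing over $F\ge g$ gives the second statement.
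\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:AS}, \ref{thm:NG}, and \ref{thm:res}]
Fix $r\ge1$. Let $s(f)$ be the number of seeds in $\RR_r$ with Frobenius number $f$, and let $\widetilde s(n)$ be the number with genus $n$. By Lemma~\ref{lem:append} and Corollary~\ref{cor:exceptional}, the number of shallow members of $\RR_r$ with Frobenius number $F\equiv i\pmod 6$ is
\begin{equation}\label{eq:Fcount}
\sum_{\substack{f\le F\\ f\equiv i\ (\mathrm{mod}\ 6)}}s(f)\,3^{(F-f)/6}
=3^{F/6}\Bigg(\sum_{f\equiv i\ (\mathrm{mod}\ 6)}s(f)\,3^{-f/6}+O(\theta^F)\Bigg).
\end{equation}

Give the letters $0$ and $2$ cost $3$ and the letter $1$ cost $4$. Let $u(n)$ be the number of words of total cost $n$, so that
\[
\sum_{n\ge0}u(n)q^n=\frac1{1-2q^3-q^4}.
\]
If $|q|\le1/\rho$ and $2q^3+q^4=1$, then the triangle inequality forces $q^3=\rho^{-3}$ and $q^4=\rho^{-4}$. So the simple pole at $1/\rho$ is the only pole in this disc, and $u(n)=\eta\rho^n+O(\rho_1^n)$ for some $\eta>0$ and $\rho_1<\rho$. After increasing $\theta<1$, the number of shallow members of $\RR_r$ of genus $g$ is
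\begin{equation}\label{eq:gcount}
\sum_{n\le g}\widetilde s(n)\,u(g-n)=\rho^g\Bigg(\eta\sum_{n\ge1}\widetilde s(n)\rho^{-n}+O(\theta^g)\Bigg).
\end{equation}
Both series converge by Corollary~\ref{cor:exceptional}, and both are positive by Lemma~\ref{lem:exist}.

The members of $\RR_r$ that are not shallow are exceptional, so they are absorbed by the error terms in \eqref{eq:Fcount} and \eqref{eq:gcount}. For $r\ge2$ this proves Theorem~\ref{thm:res}. Every almost symmetric semigroup is in $\RR_1$, and every shallow member of $\RR_1$ is almost symmetric by Lemma~\ref{lem:NGAS}. The case $r=1$ therefore proves Theorems~\ref{thm:AS} and \ref{thm:NG}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:type}]
Let $\epsilon>0$. The series in \eqref{eq:Fcount} and \eqref{eq:gcount} converge, so there is a finite set of seeds such that, for all large $F$ or $g$, the semigroup $S$ comes from one of them with probability at least $1-\epsilon$. It is therefore enough to prove each statement for the semigroups that come from one fixed seed. By \eqref{eq:type}, we then have $t(S)=2J+O(1)$, where $J$ is the number of ones in the appended word.

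In (1), the appended word is uniform among all words of a given length $F/6+O(1)$. Thus $J$ is binomial with mean $F/18+O(1)$ and variance $F/27+O(1)$, and the central limit theorem applies.

In (2), it is uniform among the $u(n)$ words of a given cost $n=g+O(1)$. For real $s$, define $\lambda(s)$ by
\[
2e^{-3\lambda(s)}+e^{s-4\lambda(s)}=1.
\]
Then $\lambda(0)=\log\rho$, and implicit differentiation gives $\lambda'(0)=\nu$, where $\nu=\frac1{6\rho+4}$. Let $u_s(n)$ be the sum of $e^{sJ}$ over the words of cost $n$. The recurrence $u_s(n)=2u_s(n-3)+e^su_s(n-4)$ for $n\ge1$ gives $u_s(n)\le e^{\lambda(s)n}$ by induction. For $s>0$, the number of words with $J\ge(\nu+\epsilon)n$ is therefore at most $e^{(\lambda(s)-s(\nu+\epsilon))n}$. This is $o(\rho^n)$ if $s$ is small enough. A small negative $s$ handles the words with $J\le(\nu-\epsilon)n$. Hence $t(S)/g\to2\nu$ in probability.
\end{proof}

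\section{Containers for the canonical ideal}\label{sec:containers}

For the rest of the paper $F$ is large, all semigroups have Frobenius number $F$, and $p=\lceil\log F\rceil$. Terms written $o(F)$ may depend on the fixed parameters $r$ and $y$, but they are uniform in all the sets that we choose.

We show that knowing $p$ elements of $S$, or of $Z$, confines $K$ to one of a small number of explicit ranges. The next lemma is a special case of the graph container method of Kleitman and Winston \cite{KW}. We include its short proof.

\begin{lemma}\label{lem:container}
For every set $D$ of $p$ integers there is a family of at most $e^{o(F)}$ pairs $(\overline X,\overline Y)$ of subsets of $[0,F]$ with the following properties.
\begin{enumerate}
\item If $X,Y\subseteq[0,F]$ and $(X+Y)\cap D=\emptyset$, then $X\subseteq\overline X$ and $Y\subseteq\overline Y$ for some pair in the family.
\item For each pair in the family there is a $d\in D$ with
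\[
|\overline X\cap[0,d]|+|\overline Y\cap[0,d]|\le\max(d,0)+o(F).
\]
If $d\le F$, it follows that $|\overline X|+|\overline Y|\le 2F-d+o(F)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $T\subseteq[0,F]$ let
\[
\overline Y_T=[0,F]\setminus(D-T),\qquad
\overline X_T=\big\{x\in[0,F]\ \big|\ |(D-x)\cap\overline Y_T|<\sqrt p\big\},
\]
where $D-T$ denotes the set of differences. Our family consists of the pairs $(\overline X_T,\overline Y_T)$ with $|T|\le(F+1)/\sqrt p$. There are $e^{o(F)}$ such sets $T$.

Given $X$ and $Y$ as in (1), start with $T=\emptyset$. As long as $X\not\subseteq\overline X_T$, add an element of $X\setminus\overline X_T$ to $T$. Each step removes at least $\sqrt p$ elements from $\overline Y_T$, so there are at most $(F+1)/\sqrt p$ steps. At the end $X\subseteq\overline X_T$, and $Y\subseteq\overline Y_T$ because $T\subseteq X$.

For (2), there are at most $(F+1)\sqrt p$ pairs $(x,d)\in\overline X_T\times D$ with $d-x\in\overline Y_T$. Some $d\in D$ occurs in at most $(F+1)/\sqrt p$ of them. For this $d$, the sets $\overline X_T\cap[0,d]$ and $d-(\overline Y_T\cap[0,d])$ lie in $[0,d]$ and have $o(F)$ elements in common.
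\end{proof}

\begin{corollary}\label{cor:container}
Let $P$ be a set of $p$ positive integers with largest element $a$.
\begin{enumerate}
\item There is a family of at most $e^{o(F)}$ pairs $(U,W)$ of subsets of $[0,F-1]$, each with $|U|\le a+o(F)$, such that every $S$ with $F\notin P+K+M$ satisfies
\[
W\subseteq K\cap[0,F]\subseteq W\cup U
\]
for some pair in the family.
\item There is a family of at most $e^{o(F)}$ sets $L\subseteq[0,F]$, each with
\[
2|L|\le F+a+o(F),\qquad 2\,|L\cap[0,F-a]|\le\max(F-\min P,0)+o(F),
\]
such that every $S$ with $P\subseteq Z$ satisfies $K\cap[0,F]\subseteq L$ for some $L$ in the family.
\end{enumerate}
\end{corollary}
\begin{proof}
We use Lemma~\ref{lem:container} with $D=F-P$. Every $d\in D$ satisfies $F-a\le d\le F-\min P$.

For (1), take $X=K\cap[0,F]$ and $Y=M\cap[0,F]$. The sets $X$ and $F-Y$ partition $[0,F-1]$, so we only need the pairs for which $\overline X\cup(F-\overline Y)$ contains $[0,F-1]$. For such a pair let
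\[
U=\overline X\cap(F-\overline Y)\cap[0,F-1],\qquad W=[0,F-1]\setminus(F-\overline Y).
\]
Then $|U|\le|\overline X|+|\overline Y|-F\le a+o(F)$. If $X\subseteq\overline X$ and $Y\subseteq\overline Y$, then $W\subseteq X\subseteq W\cup U$.

For (2), the inclusion $P+K\subseteq S$ gives $F\notin P+K+K$. So we may take $X=Y=K\cap[0,F]$ and $L=\overline X\cap\overline Y$.
\end{proof}

Since $F\notin K+S$, the hypothesis in (1) holds whenever $P\subseteq S$. It also holds when $S$ is almost symmetric and $P\subseteq K$.

\section{Almost symmetric numerical semigroups of given type}\label{sec:rate}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
The upper bound comes from the following estimate, in which $y>0$ is fixed and $S$ runs over the almost symmetric semigroups with Frobenius number $F$.

\noindent\textbf{Claim}:
\begin{equation}\label{eq:rate}
\sum_S y^{j(S)}\le\Lambda(y)^{F+o(F)}.
\end{equation}
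Indeed, \eqref{eq:type} and \eqref{eq:rate} give $A(F,t)\le\Lambda(y)^{F}y^{-t/2}e^{o(F)}$ for each $y>0$.

To prove the claim, let $P$ consist of the $p$ smallest positive elements of $K$ and let $a=\max P$. The set $K$ meets each pair $\{x,F-x\}$ with $h-p<x\le h$, so $a\le F-h+p$. There are $e^{o(F)}$ choices for $P$ and for the pair $(U,W)$ in Corollary~\ref{cor:container}(1). Fix one such choice.

For $x\in[1,h]$, call the \emph{weight} of $x$ the sum over its possible levels, where level $1$ counts $y$ and levels $0$ and $2$ count $1$. The contribution of our choice to \eqref{eq:rate} is at most the product of the weights. All $x\le a$ outside $P$ have level $0$, so the integers $x\le a$ contribute at most $(2+y)^p$. The level of $x$ is determined by $K\cap\{x,F-x\}$, and it changes by one when one element of the pair enters or leaves $K$. According as $\{x,F-x\}\cap U$ has $0$, $1$, or $2$ elements, the weight of $x$ is therefore at most
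\[
\max(1,y)\le\Lambda(y)^2,\qquad 1+y\le\Lambda(y)^4,\qquad\text{or}\qquad 2+y\le\Lambda(y)^6.
\]
So the integers in $(a,h]$ contribute at most $\Lambda(y)^{2\max(h-a,0)+2|U|}\le\Lambda(y)^{F+o(F)}$. This proves \eqref{eq:rate}.

For the lower bound, let $m\in[0,1/3]$ be a real number. Consider the level functions with $\ell(x)=0$ for $x\le mF$ and $\ell(x)\le1$ for $x\le(1-2m)F$. The entries of an active triple all exceed $mF$, so they are all less than $(1-2m)F$. None of them has level $2$, and each such function gives an almost symmetric semigroup. Among the integers of $(mF,h]$, the level is forced to be $1$ at $\lambda_1F+O(1)$ places, is free in $\{0,1\}$ at $\lambda_2F+O(1)$ places, and is unrestricted at $\lambda_3F+O(1)$ places, where
\[
(\lambda_1,\lambda_2,\lambda_3)=
\begin{cases}
(\frac12-2m,\ m,\ 0)&\text{if } m\le\frac14,\\[2pt]
(0,\ 1-3m,\ 2m-\frac12)&\text{if } m\ge\frac14.
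\end{cases}
\]
Define
\[
f_1(s)=\tfrac12 s,\qquad f_2(s)=\tfrac14\log(1+e^s),\qquad f_3(s)=\tfrac16\log(2+e^s),
\]
and let $f=2\lambda_1f_1+4\lambda_2f_2+6\lambda_3f_3$. As $m$ varies, $f$ runs through all convex combinations of $f_1$ and $f_2$, and all convex combinations of $f_2$ and $f_3$.

The convex function $\max_if_i(s)-\tau s/2$ tends to infinity as $s\to\pm\infty$. Let $s_0$ be a point where it is minimal and put $y=e^{s_0}$. The functions $f_1$ and $f_3$ cannot both attain the maximum at $s_0$, since $f_1(s_0)\ge f_2(s_0)$ requires $y\ge\varphi$, while $f_3(s_0)\ge f_2(s_0)$ requires $y<6/5$. By minimality, $\tau/2$ is a convex combination of the derivatives of those $f_i$ that do attain it. So we can choose $m$ with $f(s_0)=\log\Lambda(y)$ and
\[
\frac\tau2=f'(s_0)=\lambda_1+\frac{y}{1+y}\lambda_2+\frac y{2+y}\lambda_3.
\]
Place $\frac y{1+y}\lambda_2F+o(F)$ ones among the places of the second kind and $\frac y{2+y}\lambda_3F+o(F)$ ones among those of the third kind. We have $\lambda_2+\lambda_3>0$ because $\tau<1$, so by \eqref{eq:type} we can arrange that the type is exactly $t$. By Stirling's formula, the number of resulting level functions is
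\[
(1+y)^{\lambda_2F}(2+y)^{\lambda_3F}y^{(\lambda_1-\tau/2)F}e^{o(F)}=\big(\Lambda(y)y^{-\tau/2}\big)^Fe^{o(F)}.\qedhere
\]
\end{proof}

\section{Numerical semigroups of small residue with $F(S)\ge4\mu(S)-2$}\label{sec:deep}

It remains to prove Proposition~\ref{prop:deep}. Fix $r\geq 1$ and $y\in\{1,1/\rho\}$.

For $S\in\RR_r$, let $\zeta$ be the least integer such that $(\zeta-F/p,\zeta]$ contains $p$ elements of $Z$. Then $\zeta\in Z$, and $\zeta\le F+p$ because $Z$ contains $(F,\infty)$. Let $Z_0=Z\cap[1,\zeta]$. We can cover $[1,\zeta-1]$ by $O(p)$ intervals that each contain fewer than $p$ elements of $Z$, so $|Z_0|=O(p^2)$. The identity $M=R\cup(Z+K)$ gives
\begin{equation}\label{eq:cover}
x\in S\iff x\in R\cup(Z_0+K)\qquad\text{for all } x\in[1,\zeta].
\end{equation}
Apply Corollary~\ref{cor:container}(2) to the $p$ largest elements of $Z_0$. We get a set $L$ containing $K\cap[0,F]$ with
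\begin{equation}\label{eq:L}
2|L|\le F+\zeta+o(F),\qquad 2\,|L\cap[0,F-\zeta]|\le\max(F-\zeta,0)+o(F).
\end{equation}
Let $K_0$ consist of the $p$ smallest elements of $K$.

We put two semigroups in the same \emph{class} if they have the same $Z_0$, $R$, $K_0$, and $L$. Since $R\subseteq[1,F]$ has $r-1$ elements and $K_0\subseteq[0,F+p]$, there are $e^{o(F)}$ classes. Both $\zeta$ and $\mu=\mu(S)$ are constant on a class. We estimate the contribution of a class in one of two ways, depending on $\zeta$.

\begin{lemma}\label{lem:small}
There is an $\epsilon>0$, depending only on $y$, such that every class $\mathcal C$ with $\zeta<F/2$ and $F\ge4\mu-2$ satisfies
\[
\sum_{S\in\mathcal C}y^{j(S)}\le(2+y)^{F/6}e^{-\epsilon F+o(F)}.
\]
\end{lemma}

\begin{lemma}\label{lem:large}
A class with $\zeta\ge F/2$ has at most $2^{F/4+o(F)}$ members. For each $j$, at most $\binom hj$ of them have $j(S)=j$.
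\end{lemma}

\begin{proof}[Proof that Lemmas~\ref{lem:small} and \ref{lem:large} imply Proposition~\ref{prop:deep}]
There are $e^{o(F)}$ classes, so we only have to check that a class with $\zeta\ge F/2$ also contributes exponentially less than $(2+y)^{F/6}$. For $y=1$ this holds because $2^{1/4}<3^{1/6}$.

Let $y=1/\rho$. Since $\log\rho>0.33$, we have $(2+y)^{F/6}=\rho^{F/2}>e^{0.165F}$. The members with $j(S)>F/25$ contribute at most
\[
2^{F/4+o(F)}\rho^{-F/25}\le e^{0.161F+o(F)}.
\]
Let $H(x)=-x\log x-(1-x)\log(1-x)$. The other members contribute at most
\[
\sum_{j\le F/25}\binom hj\le e^{H(2/25)F/2+o(F)}\le e^{0.14F+o(F)}.\qedhere
\]
\end{proof}

\subsection{The proof of Lemma~\ref{lem:small}}

Call $x\in[1,h]$ \emph{open} if both $x$ and $F-x$ lie in $L$. Let $n_2$ be the number of open integers in $[1,\zeta]$, and let $n_3$ be the number in $(\zeta,h]$. Let $\Sigma$ be the sum in the lemma.

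\noindent\textbf{Claim}:
\begin{equation}\label{eq:first}
\Sigma\le(1+y)^{n_2}(2+y)^{n_3}
\end{equation}
and
\begin{equation}\label{eq:second}
\Sigma\le(1+y)^{n_2}(2+y)^{F/2-\zeta}\left(\tfrac89\right)^{(F-2\zeta-\mu)/6-O(1)}.
\end{equation}

We first explain why these two bounds suffice. The set $K$ meets every pair $\{x,F-x\}$, so $h+n_2+n_3\le|L|$. By \eqref{eq:L} and the definition of $n_3$,
\[
2n_2+2n_3\le\zeta+o(F),\qquad n_3\le F/2-\zeta.
\]
In terms of $\Delta=F/6-n_3$, these inequalities give
\[
n_2\le\tfrac32\Delta+o(F),\qquad F/3-2\Delta-o(F)\le\zeta\le F/3+\Delta.
\]
Let $\alpha=\log(2+y)$, $\beta=\log(1+y)$, and $\gamma=\frac16\log\frac98$. Using $\mu\le(F+2)/4$, the bounds \eqref{eq:first} and \eqref{eq:second} become
\begin{align*}
\log\Sigma&\le\frac{\alpha F}6-\Big(\alpha-\frac32\beta\Big)\Delta+o(F),\\
\log\Sigma&\le\frac{\alpha F}6-\frac{\gamma F}{12}+\Big(\frac32\beta+2\alpha+2\gamma\Big)\Delta+o(F).
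\end{align*}
Since $0<y\le1$, we have $(2+y)^2>(1+y)^3$, so $\alpha-\frac32\beta>0$. We also have $0<\frac32\beta+2\alpha+2\gamma<4$. The lemma follows from the first bound when $\Delta\ge\gamma F/96$, and from the second when $\Delta<\gamma F/96$.

We turn to the claim. Give a sequence of levels the weight $y^n$, where $n$ is its number of ones. Let $\Sigma_1$ be the total weight of the distinct sequences $(\ell(1),\dots,\ell(\zeta))$ that occur in the class, and define $\Sigma_2$ in the same way for $(\ell(\zeta+1),\dots,\ell(h))$. Then $\Sigma\le\Sigma_1\Sigma_2$.

If $x\notin L$ then $\ell(x)=0$, and if $F-x\notin L$ then $\ell(x)=2$. So an integer that is not open has a fixed level, of weight $1$. This gives $\Sigma_2\le(2+y)^{n_3}$. For $x\le\zeta$, equation \eqref{eq:cover} shows that $\ell(1),\dots,\ell(x-1)$ decide whether $\ell(x)=2$. Once these earlier levels are known, the level of $x$ is either forced to be $2$ or lies in $\{0,1\}$. Hence $\Sigma_1\le(1+y)^{n_2}$, and \eqref{eq:first} follows.

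For \eqref{eq:second} we bound $\Sigma_2$ differently. Since $F-\mu\notin S$, two integers with sum $F-\mu$ cannot both have level $2$. The interval $(\zeta,F-\zeta-\mu)$ contains at least $(F-2\zeta-\mu)/2-O(1)$ disjoint pairs $\{x,x'\}$ with $x+x'=F-\mu$, with $x\ne x'$, and with $x,x'\neq F/2$. The levels of $x$ and $x'$ are determined by the levels at $\min(x,F-x)$ and $\min(x',F-x')$. These are two different positions in $(\zeta,h]$, because $x\neq x'$ and $x+x'\ne F$.

Each position belongs to at most two pairs. We can therefore greedily select at least a third of the pairs so that no position is used twice. For a selected pair, the nine assignments of levels to its two positions have total weight $(2+y)^2\le9$, and one assignment of weight $1$ is forbidden. Each selected pair thus improves the trivial bound $\Sigma_2\le(2+y)^{h-\zeta}$ by a factor of $8/9$. This proves \eqref{eq:second}. \qed

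\subsection{The proof of Lemma~\ref{lem:large}}

When $\zeta$ is large, \eqref{eq:cover} makes part of $K$ a maximal independent set in a graph with few triangles. We use the following theorem of Hujter and Tuza.

\begin{thm}\cite{HT}\label{thm:HT}
A triangle-free graph with $n$ vertices has at most $2^{n/2}$ maximal independent sets.
\end{thm}

The idea of combining this theorem with containers is taken from the work of Balogh, Liu, Sharifzadeh, and Treglown on maximal sum-free sets \cite{BLST}.

We begin with the second statement of the lemma. Since $h<\zeta$, equation \eqref{eq:cover} decides for each $x\in[1,h]$ whether $\ell(x)=2$ in terms of the earlier levels. A member of the class is therefore determined by the set of $x\in[1,h]$ with $\ell(x)=1$. This set has $j(S)$ elements.

For the first statement, let $z=\min Z_0$ and $\kappa=\max K_0$. The set $z+K_0$ consists of $p$ positive elements of $S$. Corollary~\ref{cor:container}(1) gives a pair $(U,W)$ with
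\begin{equation}\label{eq:U}
W\subseteq K\cap[0,F]\subseteq W\cup U,\qquad |U|\le z+\kappa+o(F).
\end{equation}

Let $\Gamma$ be the graph on $[0,F-1]$ in which distinct vertices $x$ and $x'$ are adjacent when $F-x-x'\in Z_0$. It has the following two properties.
\begin{enumerate}
\item[(a)] No two elements of $K$ are adjacent. This holds because $Z_0+K\subseteq S$ and $F\notin S+K$.
\item[(b)] Every vertex $x\notin K$ with $x\ge F-\zeta$ and $F-x\notin R$ has a neighbor in $K$. Indeed, $F-x\in S\cap[1,\zeta]$, so $F-x\in Z_0+K$ by \eqref{eq:cover}.
\end{enumerate}
Let $B$ consist of the elements of $F-R$ and all vertices that lie in a triangle of $\Gamma$. A vertex $x$ of a triangle satisfies $2x=F-z_1-z_2+z_3$ for some $z_1,z_2,z_3\in Z_0$. Hence $|B|\le r+|Z_0|^3=o(F)$.

Split the class into $e^{o(F)}$ subclasses according to $(U,W)$ and $K\cap B$. Fix a subclass and put
\[
V=(U\cap L)\setminus\big(B\cup[0,\kappa]\big).
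\]
The set $K\setminus V$ is the same for all members of the subclass, so a member is determined by $K\cap V$. Let $V_1=V\cap[0,F-\zeta)$ and $V'=V\setminus V_1$. Let $V_2$ be the set of vertices of $V'$ that have a neighbor in $V'$.

\noindent\textbf{Claim}:
\begin{equation}\label{eq:V}
|V_1|+\tfrac12|V_2|\le F/4+o(F).
\end{equation}

To see that this finishes the proof, fix one of the at most $2^{|V_1|}$ possibilities for $K\cap V_1$. This fixes $K\setminus V'$. Let $V''$ be the set of vertices of $V'$ with no neighbor in $K\setminus V'$. By (a), the set $K\cap V'$ is an independent subset of $V''$. By (b), every other vertex of $V''$ has a neighbor in $K$, and this neighbor must lie in $V'$. So $K\cap V'$ is a maximal independent set of the subgraph induced on $V''$. That subgraph is triangle-free, and its non-isolated vertices lie in $V_2$. Isolated vertices belong to every maximal independent set, so Theorem~\ref{thm:HT} leaves at most $2^{|V_2|/2}$ possibilities for $K\cap V'$. By \eqref{eq:V}, the subclass has at most $2^{F/4+o(F)}$ members.

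Finally we verify \eqref{eq:V}. By \eqref{eq:L} we have $2|V_1|\le\max(F-\zeta,0)+o(F)$. Since $\zeta\ge F/2$, this settles the case $V_2=\emptyset$. Suppose that $V_2\ne\emptyset$ and let $b=\max(\kappa,F-\zeta)$. We have $V_1\subseteq(\kappa,b]$. Every vertex of $V'$ is at least $b$, and adjacent vertices have sum at most $F-z$, so $V_2\subseteq[b,F-z-b]$. Together with \eqref{eq:U}, these observations give
\begin{align*}
|V_1|&\le b-\kappa,\\
2|V_1|&\le b+o(F),\\
|V_2|&\le F-z-2b+1,\\
|V_1|+|V_2|&\le z+\kappa+o(F).
\end{align*}
The sum of these four inequalities is $4|V_1|+2|V_2|\le F+o(F)$. \qed

\medskip

We close with a family showing that Theorem~\ref{thm:NG} has exponentially many exceptions. For large $F$, choose an integer $m\in(F/2,F/2+2]$ such that $n=F-m$ is odd. Let $X\subseteq[0,n]$ contain exactly one element of each pair $\{x,n-x\}$, with $0,1\in X$ and $2\notin X$. There are $2^{F/4-O(1)}$ such sets. The set
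\[
S=\{0\}\cup(m+X)\cup(F,\infty)
\]
is a numerical semigroup with Frobenius number $F$, and $K\cap[0,n]=X$. It follows that $m\in Z$ and that $M\cap[1,F]\subseteq m+K$, so $S$ is nearly Gorenstein. It is not almost symmetric, because $m+1\in M$ and $1\in K$, while $m+2\notin S$.

\end{document}
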